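\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb,mathtools}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\KL}{KL}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\tY}{\tilde{\mathbf{Y}}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bze}{\boldsymbol{\zeta}}
\newcommand{\bDe}{\boldsymbol{\Delta}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{The Dispersion of Gaussian Channels\\with Memory and Feedback}
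\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal second-order coding rate of additive Gaussian noise channels with noiseless feedback. The noise may have any covariance matrix whose eigenvalues are bounded away from zero and infinity. Under a maximal cost constraint, we prove a normal approximation around the Cover--Pombra capacity, and in particular the strong converse. For stationary noise, we give a spectral formula for the dispersion. For first-order autoregressive moving-average noise it reduces to $2(\Gamma C'(\Gamma))^2\coth C(\Gamma)$, where $C(\Gamma)$ is the feedback capacity at power $\Gamma$. For stationary noise we also find the optimal second-order rate with feedback under mean and variance cost constraints, which is new even for white noise. The main technical contribution is an identity showing that, for every nearly optimal feedback code, the accumulated variance of the cost-tilted information density can be read off the channel output.
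\end{abstract}

\begin{IEEEkeywords}
Channel coding, Gaussian channels, colored noise, feedback, second-order coding rate, strong converse
\end{IEEEkeywords}

\section{Introduction}

Feedback leaves the capacity of the additive white Gaussian noise (AWGN) channel unchanged, but it can increase capacity once the noise has memory. For Gaussian noise with an arbitrary covariance matrix, Cover and Pombra \cite{CP} showed that the first-order limit at power $\Gamma$ is the value $C_n(\Gamma)$ of a determinant maximization over linear Gaussian inputs. For stationary noise, Kim \cite{Kim} expressed $C(\Gamma)=\lim C_n(\Gamma)$ as a variational problem and solved it for first-order autoregressive moving-average (ARMA) noise. Computable formulas and explicit schemes for rational spectra are given in \cite{SKH} and \cite{FS}. These results identify the capacity. They do not say how closely it can be approached at a given blocklength and error probability $\epsilon$.

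The answer depends on how the cost $c(\bX)=\|\bX\|^2/n$ is constrained. A constraint on $\E[c(\bX)]$ alone does not even yield a strong converse \cite{TFT}. We consider the maximal cost constraint
\begin{align}
c(\bX)\le\Gamma\quad\text{almost surely},\label{max}
\end{align}
and the mean and variance (m.v.) cost constraint of Mahmood and Wagner \cite{MW1},
\begin{align}
\E[c(\bX)]\le\Gamma,\qquad \Var(c(\bX))\le V/n.\label{mv}
\end{align}
Under (\ref{max}), the second-order coding rate without feedback is known for white noise \cite{Hay,PPV} and for colored noise \cite{PPVG}. Fong and Tan showed that feedback does not change it for the AWGN channel \cite{FT1} or for parallel Gaussian channels \cite{FT2}. Both of those channels are memoryless. To our knowledge, neither the second-order rate nor the strong converse was known for Gaussian channels whose capacity is increased by feedback. Under (\ref{mv}), Mahmood and Wagner found the second-order rate of the AWGN channel without feedback \cite{MW}, and showed that feedback improves it for discrete memoryless channels \cite{MW1,MW2}. The paper \cite{MW} is our starting point.

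Let $M^*(n,\epsilon,\Gamma)$ be the largest size of a feedback code under (\ref{max}). We prove that
\begin{align}
\log M^*(n,\epsilon,\Gamma)=nC_n(\Gamma)+\sqrt{nV_n(\Gamma)}\,\Phi^{-1}(\epsilon)+o(\sqrt n)\label{main1}
\end{align}
for every $\epsilon\in(0,1)$, where $V_n(\Gamma)$ is computed from any solution of the Cover--Pombra problem. We assume only that the eigenvalues of the noise covariance are bounded away from zero and infinity. The noise need not be stationary or mixing, and vector channels are included.

If the noise is stationary with a positive, sufficiently smooth spectral density $S_Z$, then $C_n(\Gamma)$ and $V_n(\Gamma)$ in (\ref{main1}) can be replaced by $C(\Gamma)$ and
\begin{align}
V(\Gamma)=2\,C'(\Gamma)^2\int_{-\pi}^{\pi}\big(S_X(\omega)^2+2S_0(\omega)S_Z(\omega)\big)\frac{d\omega}{2\pi}.\label{spec}
\end{align}
Here $S_X$ is the spectral density of an optimal input, and $S_0$ is that of its feedback-independent component. For such noise, the largest code size under (\ref{mv}) satisfies
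\begin{align}
\log M^*(n,\epsilon,\Gamma,V)=nC(\Gamma)+\sqrt{nV(\Gamma)}\;\rho\!\left(\epsilon,\frac{C'(\Gamma)^2V}{V(\Gamma)}\right)+o(\sqrt n),\label{main2}
\end{align}
with an explicit function $\rho$. For white noise, (\ref{main2}) strictly exceeds the non-feedback limit of \cite{MW} whenever $V>0$.

Our achievability proof starts from the random code of \cite{CP}. In that code, both the information density and the energy fluctuate on the scale $\sqrt n$. Shortly before its energy runs out, our transmitter rescales the remaining symbols so as to meet its budget. This exchanges energy for information at the rate $C_n'(\Gamma)$ with a negligible loss. Section \ref{sec:ach} gives the scheme and its analysis.

The converse is the harder part. An arbitrary feedback encoder controls the conditional variance of the information density, and for some channels such control is known to beat the normal approximation \cite{WSA}. We show that this cannot happen for Gaussian channels. After subtracting a multiple of the energy, the information density is a martingale minus a nonnegative penalty. When the penalty is small, the total conditional variance of the martingale is, up to $o(n)$, a fixed quadratic function of the \emph{output} (Lemmas \ref{ident} and \ref{clt}). The outputs at which this function is atypical are too few to decode from. Section \ref{sec:conv} turns this into the converse theorem.

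\section{Preliminaries}

Logarithms are natural. We write $\Phi$ and $\phi$ for the standard Gaussian CDF and density, $\phi_n$ for the density of $\mathcal N(\mathbf 0,I_n)$, $\KL$ for relative entropy, and $\Rightarrow$ for convergence in distribution. The symbols $o_P$ and $O_P$ refer to convergence and boundedness in probability. For a matrix $B$, $\|B\|_p$ is the $\ell^p$ norm of its singular values, and $\|B\|=\|B\|_\infty$.

The channel is $\bY=\bX+\bZ$, where $\bZ\sim\mathcal N(\mathbf 0,K_n)$ and
\begin{align}
N_-I\preceq K_n\preceq N_+I\label{eig}
\end{align}
for fixed $0<N_-\le N_+<\infty$. We fix $\Gamma>0$ throughout. Implied constants may depend on $N_-$, $N_+$, $\Gamma$ and other fixed parameters, but not on $n$.

The times $1,\dots,n$ are divided into consecutive intervals called \emph{frames}. The transmitter learns the outputs of a frame when that frame ends. Frames of length one give the usual feedback model, frames of length $d$ give a $d$-dimensional vector channel, and a single frame gives no feedback.

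\begin{definition}
A code of length $n$ and size $M$ has a message uniform on $\{1,\dots,M\}$ and may use common randomness. The message, the common randomness and the noise are independent. Each $X_t$ is a function of the message, the common randomness and the outputs of earlier frames. The decoder estimates the message from $\bY$ and the common randomness. We write $M^*(n,\epsilon,\Gamma)$ and $M^*(n,\epsilon,\Gamma,V)$ for the largest size of a code with average error probability at most $\epsilon$ that satisfies (\ref{max}) and (\ref{mv}), respectively. As in \cite{MW}, the moments in (\ref{mv}) are taken over all the randomness.
\end{definition}

Let $\lo(B)$ retain the entries $B_{ij}$ for which $j$ is in an earlier frame than $i$, and let $\dg(B)$ retain those for which $i$ and $j$ share a frame. Put $\up(B)=B-\lo(B)$. We call $B$ \emph{strictly causal} if $B=\lo(B)$. For $1\le p\le\infty$,
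\begin{align}
\|\dg(B)\|_p\le\|B\|_p,\qquad \|\lo(B)\|_p\le\lceil\log_2n\rceil\,\|B\|_p.\label{tri}
\end{align}
The first bound holds because a block-diagonal restriction is an average of conjugations by diagonal sign matrices. For the second, bisect the list of frames repeatedly. This writes $\lo(B)$ as a sum of at most $\lceil\log_2n\rceil$ block-diagonal restrictions of $B$, each multiplied on both sides by coordinate projections.

Let $\mathcal F_0$ be a $\sigma$-field independent of $\bZ$. A random vector is \emph{predictable} if each coordinate is determined by $\mathcal F_0$ and the noise in earlier frames. The input of a code is predictable, with $\mathcal F_0$ generated by the message and the common randomness.

Write $K_n=HH^T$, where $H$ is lower triangular with positive diagonal, and put
\begin{align*}
\bW=H^{-1}\bZ,\qquad \bU=H^{-1}\bX,\qquad \tY=H^{-1}\bY=\bU+\bW.
\end{align*}
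Then $\bW$ is standard Gaussian, and $\bU$ is predictable if and only if $\bX$ is. In that case, given $\mathcal F_0$, the map $\bW\mapsto\tY$ is a volume-preserving bijection. The conditional density of $\tY$ at its realized value is therefore $\phi_n(\bW)$.

\begin{definition}[Cover and Pombra \cite{CP}]
A \emph{linear Gaussian input} is $\bU=F\bW+\bxi$, where $F$ is strictly causal and $\bxi\sim\mathcal N(\mathbf 0,\Sigma)$ is $\mathcal F_0$-measurable. With $R=I+F$, the covariances of $\bU$ and $\tY$ are $K_U=FF^T+\Sigma$ and $K_Y=RR^T+\Sigma$. Define
\begin{align}
C_n(\Gamma)\coloneqq\max\Big\{\frac1{2n}\log\det K_Y:\ \tr(HK_UH^T)\le n\Gamma\Big\}.\label{CP}
\end{align}
\end{definition}

We fix a maximizer $(F,\Sigma)$ and call it the \emph{optimal input}. Let $Q=\mathcal N(\mathbf 0,K_Y)$ be its output distribution; we use the same symbol for the density. For any predictable input, the information density is
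\begin{align*}
\imath\coloneqq\log\frac{\phi_n(\bW)}{Q(\tY)}.
\end{align*}
We often drop the argument $\Gamma$. With $\lambda_n=C_n'(\Gamma)$, define
\begin{align*}
J&=K_Y^{-1}, & A&=2\lambda_nH^TH, & \Theta&=A-J, & D&=JR-AF,\\
T&=R^TJR-I-F^TAF, & \Lambda&=\dg(T), & \Xi&=\up(JR).
\end{align*}

\begin{lemma}\label{kkt}
The function $C_n$ is concave and differentiable on $(0,\infty)$. Both $C_n(\Gamma)$ and $\lambda_n$ are bounded away from zero and infinity, and the optimal input has $\E\|\bX\|^2=n\Gamma$. Moreover:
\begin{enumerate}
\item $\Theta\succeq0$, $\Theta\Sigma=0$ and $\lo(D)=0$;
\item $\lo(T)=\lo(JR)$, $\Lambda=\dg(JR)-I$, $\tr\Lambda=-2\lambda_nn\Gamma$ and $F^TAF\preceq-T$;
\item $\|J\|$, $\|\Theta\|$, $\|JR\|$, $\|\Lambda\|$ and $\|\Sigma\|$ are $O(1)$;
\item $\|\Xi\|$, $\|F\|^2$, $\|D\|^2$ and $\|K_U\|$ are $O(\log n)$, and $\|K_U\|_2^2=O(n)$.
\end{enumerate}
\end{lemma}
\textit{Proof:} See Appendix \ref{app:kkt}. The convexity of (\ref{CP}) and optimality conditions like property 1 are known \cite{VBW,Kim}.

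The next lemma underlies both coding theorems.

\begin{lemma}\label{ident}
For a predictable input with $\E\|\bX\|^2<\infty$, define
\begin{align*}
\bDe=\bU-F\bW,\qquad \bze=\lo(JR)\bW+D^T\bDe,\qquad \cM=\bze^T\bW+\tfrac12(\bW^T\Lambda\bW-\tr\Lambda).
\end{align*}
Then $\bze$ and $\Xi^T\bze$ are predictable, $\E\cM=0$, $\Var(\cM)=\E\|\bze\|^2+\frac12\|\Lambda\|_2^2$, and
\begin{align}
\imath&=nC_n+\lambda_n(\|\bX\|^2-n\Gamma)+\cM-\tfrac12\bDe^T\Theta\bDe,\label{id1}\\
J\tY&=\bze+\Xi\bW+F^T\Theta\bDe.\label{id2}
\end{align}
If $\E\|\bX\|^2\le n\Gamma$, then $\E\|\bze\|^2=O(n\log n)$.
\end{lemma}
\begin{IEEEproof}
The vector $\bDe$ is predictable. The matrices $D^T$ and $\Xi^T$ are block lower triangular, so they preserve predictability. Thus $\cM$ is a sum of martingale differences, one per frame, which gives its mean and variance. Substituting $\tY=R\bW+\bDe$ and $\bU=F\bW+\bDe$, we obtain
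\begin{align*}
2(\imath-nC_n-\lambda_n\|\bX\|^2)&=\tY^TJ\tY-\|\bW\|^2-\bU^TA\bU\\
&=\bW^TT\bW+2\bDe^TD\bW-\bDe^T\Theta\bDe.
\end{align*}
Since $T$ is symmetric, $T=\lo(T)+\lo(T)^T+\Lambda$. Property 2 of Lemma \ref{kkt} now gives (\ref{id1}). Next, $D=J-\Theta F$, so
\begin{align}
J=D^T+F^T\Theta.\label{Jsplit}
\end{align}
Inserting this and $JR=\lo(JR)+\Xi$ into $J\tY=JR\bW+J\bDe$ gives (\ref{id2}). Finally, $\|\lo(JR)\|_2^2\le\|JR\|_2^2=O(n)$ and $\|D\|^2=O(\log n)$. If $\E\|\bX\|^2\le n\Gamma$, then also $\E\|\bDe\|^2\le2\E\|\bU\|^2+2\|F\|_2^2\le4n\Gamma/N_-$.
\end{IEEEproof}

Consider any other linear Gaussian input, with output distribution $Q'=\mathcal N(\mathbf 0,K_Y')$. For it, $\E[\imath]=\frac12\log\det K_Y'+\KL(Q'\|Q)$. Taking expectations in (\ref{id1}) therefore gives
\begin{align}
\KL(Q'\|Q)+\tfrac12\E[\bDe^T\Theta\bDe]=nC_n-\tfrac12\log\det K_Y'+\lambda_n(\E\|\bX\|^2-n\Gamma).\label{gap}
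\end{align}

\begin{definition}
The \emph{feedback dispersion} is
\begin{align*}
V_n(\Gamma)\coloneqq\frac1n\Var\big(\imath-C_n'(\Gamma)\|\bX\|^2\big),
\end{align*}
computed under the optimal input.
\end{definition}
This is the variance of the cost-tilted information density, which Kostina and Verd\'u \cite{KV} used for memoryless channels.

\begin{corollary}\label{Vn}
Every maximizer of (\ref{CP}) gives the same dispersion, namely
\begin{align}
nV_n=\tr J-\|\Xi\|_2^2+\tfrac12\|\Lambda\|_2^2.\label{Vformula}
\end{align}
Furthermore, $2\lambda_n^2\Gamma^2\le V_n=O(1)$.
\end{corollary}
\begin{IEEEproof}
For any maximizer, the right side of (\ref{gap}) is zero. Hence $Q'=Q$ and $\Theta\bDe=\mathbf 0$ almost surely. By (\ref{id1}), the variance in question is $\Var(\cM)$. Since $\Xi^T\bze$ is predictable, $\E[\bze^T\Xi\bW]=0$. Taking second moments in (\ref{id2}) then gives $\tr J=\E\|\bze\|^2+\|\Xi\|_2^2$, which proves (\ref{Vformula}). The bounds follow from Lemma \ref{kkt} and $\|\Lambda\|_2^2\ge(\tr\Lambda)^2/n$.
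\end{IEEEproof}

The same argument applies, approximately, to arbitrary encoders. Define
\begin{align*}
\mathcal A_n=\big\{\by:\big|\|J\by\|^2-\tr J\big|\le n^{7/8}\big\},\qquad
\mathcal E_n=\big\{\tY\in\mathcal A_n,\ \bDe^T\Theta\bDe\le n^{2/3}\big\}.
\end{align*}
Under $Q$ we have $J\tY\sim\mathcal N(\mathbf 0,J)$ with $\|J\|=O(1)$. By the Chernoff bound, there is $\kappa_0>0$ such that
\begin{align}
Q(\mathcal A_n^c)\le2\exp(-\kappa_0n^{3/4}).\label{chernoff}
\end{align}

\begin{lemma}\label{clt}
For each $n$, take any predictable input with $\E\|\bX\|^2\le n\Gamma$. On enlarged probability spaces there are random variables $G_n\Rightarrow\mathcal N(0,1)$ such that
\begin{align*}
\Big(\frac{\cM}{\sqrt{nV_n}}-G_n\Big)\mathbf 1_{\mathcal E_n}=o_P(1).
\end{align*}
\end{lemma}
\textit{Proof:} See Appendix \ref{app:clt}.

We use a star to mark the random variables generated by the optimal input. For that input, $\tY^*\sim Q$ and $\Theta\bDe^*=\Theta\bxi=\mathbf 0$, so $\PP(\mathcal E_n)\to1$. Therefore
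\begin{align}
\cM^*/\sqrt{nV_n}\Rightarrow\mathcal N(0,1).\label{cltstar}
\end{align}

\subsection{Stationary Noise}

We call the channel \emph{regular} if the frames have length one and the noise is stationary, with a spectral density $S_Z$ that is strictly positive and H\"older continuous with some exponent $\gamma\in(\frac12,1)$. This covers every ARMA spectrum without zeros or poles on the unit circle. Integrals over frequency are taken with respect to $d\omega/2\pi$ on $[-\pi,\pi]$.

Kim \cite[Theorem 3.2]{Kim} proved that $C(\Gamma)\coloneqq\lim_nC_n(\Gamma)$ satisfies
\begin{align}
C(\Gamma)=\sup\Big\{\frac12\int\log\Big(|1+f|^2+\frac{S_0}{S_Z}\Big):\ \int S_X\le\Gamma\Big\},\qquad S_X\coloneqq|f|^2S_Z+S_0.\label{kim}
\end{align}
The supremum is over even functions $S_0\ge0$ and filters $f=\sum_{k\ge1}f_ke^{ik\omega}$ with real coefficients. Polynomial filters suffice. We allow square-summable coefficients, and check in Appendix \ref{app:stat} that this does not change the value.

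\begin{lemma}\label{stat}
For a regular channel, $C$ is differentiable on $(0,\infty)$, the supremum in (\ref{kim}) is attained, and
\begin{align*}
nC_n(\Gamma)=nC(\Gamma)+o(\sqrt n),\qquad \lambda_n\to C'(\Gamma),\qquad V_n(\Gamma)\to V(\Gamma),
\end{align*}
where $V(\Gamma)$ is given by (\ref{spec}) for any maximizer of (\ref{kim}).
\end{lemma}
\textit{Proof:} See Appendix \ref{app:stat}.

\begin{remark}
For white noise of variance $N$, take $f=0$ and $S_0=\Gamma$. Then (\ref{spec}) is the usual dispersion $\Gamma(\Gamma+2N)/(2(\Gamma+N)^2)$. For rational spectra, Fay and Sabag \cite{FS} show that one can take $S_0=0$. In that case, $V(\Gamma)$ is $C'(\Gamma)^2$ times the asymptotic variance of the input energy.
\end{remark}

\begin{corollary}
Let $S_Z=|h(e^{i\omega})|^2$, where $h(z)=(1+\alpha z)/(1+\beta z)$ and $\alpha,\beta\in(-1,1)$. Then
\begin{align*}
V(\Gamma)=2\big(\Gamma C'(\Gamma)\big)^2\coth C(\Gamma).
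\end{align*}
\end{corollary}
\begin{IEEEproof}
Let $\varsigma=1$ if $\beta\ge\alpha$ and $\varsigma=-1$ otherwise. By \cite{Kim} (see also \cite{FS}), $C(\Gamma)=-\log x$, where $x\in(0,1)$ solves $\Gamma x^2=(1-x^2)h(\varsigma x)^2$. Take $S_0=0$ and
\begin{align*}
f(z)=-\frac{(1-x^2)h(\varsigma x)}{\varsigma x}\cdot\frac{z}{(1-\varsigma xz)h(z)}.
\end{align*}
Then $S_X=\Gamma(1-x^2)/|1-\varsigma xe^{i\omega}|^2$, which integrates to $\Gamma$. Since $1+f$ vanishes at $\varsigma x$, Jensen's formula gives $\int\log|1+f|\ge-\log x$. Thus $f$ is a maximizer. Finally, $\int S_X^2=\Gamma^2(1+x^2)/(1-x^2)=\Gamma^2\coth C(\Gamma)$.
\end{IEEEproof}

For example, $\alpha=1/2$, $\beta=0$ and $\Gamma=27/16$ give $C(\Gamma)=\log2$ and $V(\Gamma)=3/10$. The AWGN channel with the same capacity has dispersion $15/32$.

\subsection{The Function $\rho$}

\begin{definition}
For $\epsilon\in(0,1)$ and $v\ge0$, let
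\begin{align}
\rho(\epsilon,v)\coloneqq\sup\big\{\E[\Pi]:\ G\sim\mathcal N(0,1),\ \PP(\Pi>G)\le\epsilon,\ \Var(\Pi)\le v\big\},\label{rho}
\end{align}
where the supremum is over all joint distributions of $(G,\Pi)$.
\end{definition}

Clearly $\rho(\epsilon,0)=\Phi^{-1}(\epsilon)$. For $g\le b$, let $\pi_{g,b}(x)$ equal $x$ on $[g,b]$ and $b$ elsewhere.

\begin{lemma}\label{rholem}
Let $v>0$ and $g=\Phi^{-1}(\epsilon)$. There is a smallest $b>g$ with $\Var(\pi_{g,b}(G))=v$, and
\begin{align*}
\rho(\epsilon,v)=\E[\pi_{g,b}(G)]=b\,(1+\epsilon-\Phi(b))+\phi(g)-\phi(b).
\end{align*}
Every maximizer of (\ref{rho}) has $\PP(\Pi=G)>0$. As $v\to0$, $\rho(\epsilon,v)-g\sim(3v/\phi(g))^{1/3}$.
\end{lemma}
\textit{Proof:} See Appendix \ref{app:rho}.

\begin{remark}
The non-feedback AWGN result of \cite{MW} is (\ref{main2}) with $\Pi$ in (\ref{rho}) required to be independent of $G$. That restricted problem has a maximizer taking at most three values \cite[Lemma 3]{MW}, so its value is strictly below $\rho(\epsilon,v)$ by Lemma \ref{rholem}. Since $\Phi''$ is bounded, its value is also $\Phi^{-1}(\epsilon)+O(v)$. A small variance allowance is thus worth order $V^{1/3}$ with feedback, and at most order $V$ without it.
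\end{remark}

\section{Achievability Result}\label{sec:ach}

We use threshold decoding as in \cite{Sha}, with several candidate channel laws.

\begin{lemma}\label{thresh}
Let $\bxi_1,\dots,\bxi_M$ be i.i.d. Let $p_j(\cdot|\bxi)$, $j\in\mathcal J$, be finitely many conditional densities, and put $Q_j=\E[p_j(\cdot|\bxi_1)]$. Suppose that the encoder for message $m$ uses only $\bxi_m$ and the feedback, by the same rule for every $m$. Then some decoder has error probability at most
\begin{align*}
\PP\Big(\max_{j\in\mathcal J}\frac{p_j(\tY|\bxi_1)}{Q_j(\tY)}\le nM\ \Big|\ m=1\Big)+\frac{|\mathcal J|}{n}.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Decode to the unique message whose maximum ratio exceeds $nM$, if there is one. A wrong codeword is independent of $\tY$, so each of its ratios has mean one. Apply Markov's inequality and the union bound.
\end{IEEEproof}

Let $\bX^*=H(F\bW+\bxi)$ be the optimal input. Let $\tau$ be the largest index such that
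\begin{align*}
e_n\coloneqq\sum_{t>\tau}\E[(X_t^*)^2]\ge n^{3/4}.
\end{align*}
Each term is $O(\log n)$ by Lemma \ref{kkt}, so $e_n=n^{3/4}+O(\log n)$. For $x\in\mathbb R$, let $\bX^{(x)}$ be $\bX^*$ with its coordinates after $\tau$ multiplied by $1+x\sqrt n/(2e_n)$. This is again a linear Gaussian input. Write $\tY^{(x)}$ for its whitened output, $p^{(x)}(\cdot|\bxi)$ for the conditional density of that output, and $Q^{(x)}$ for its marginal density.

\begin{lemma}\label{rescale}
For each fixed $x$,
\begin{align}
\|\bX^{(x)}\|^2&=\sum_{t\le\tau}(X_t^*)^2+e_n+x\sqrt n+o_P(\sqrt n),\label{res1}\\
\log\frac{p^{(x)}(\tY^{(x)}|\bxi)}{Q^{(x)}(\tY^{(x)})}&=nC_n+\lambda_n(\|\bX^{(x)}\|^2-n\Gamma)+\cM^*+o_P(\sqrt n).\label{res2}
\end{align}
\end{lemma}
\textit{Proof:} See Appendix \ref{app:res}.

Under the m.v. constraint, the transmitter must also predict $\cM^*$ at time $\tau$. For a regular channel, put
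\begin{align*}
\hat G_n=\frac1{\sqrt{nV_n}}\sum_{t\le\tau}\Big(\zeta_t^*W_t+\tfrac12\Lambda_{tt}(W_t^2-1)\Big).
\end{align*}
This is a function of $\bxi$ and $W_1,\dots,W_\tau$.

\begin{lemma}\label{late}
For a regular channel, $\hat G_n-\cM^*/\sqrt{nV_n}=o_P(1)$.
\end{lemma}
\textit{Proof:} See Appendix \ref{app:late}.

\begin{theorem}\label{ach}
Fix $\epsilon\in(0,1)$ and $\Gamma>0$.

(a) For any noise covariances satisfying (\ref{eig}) and any frames,
\begin{align*}
\liminf_{n\to\infty}\frac{\log M^*(n,\epsilon,\Gamma)-nC_n(\Gamma)}{\sqrt{nV_n(\Gamma)}}\ge\Phi^{-1}(\epsilon).
\end{align*}

(b) For a regular channel and any $V\ge0$,
\begin{align*}
\liminf_{n\to\infty}\frac{\log M^*(n,\epsilon,\Gamma,V)-nC(\Gamma)}{\sqrt{nV(\Gamma)}}\ge\rho\Big(\epsilon,\frac{C'(\Gamma)^2V}{V(\Gamma)}\Big).
\end{align*}
\end{theorem}

\begin{remark}
In part (a), every realization of the codebook satisfies (\ref{max}), so deterministic codes suffice. In part (b), the idea of letting the cost depend on the accumulated information density comes from \cite{MW1,MW2}.
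\end{remark}

\begin{IEEEproof}[Proof of Theorem \ref{ach}]
Fix $r\in\mathbb R$, $\eta>0$, an integer $L$, and a bounded measurable function $\psi$. Unless the channel is regular, we take $\psi=0$, and then $\hat G_n$ is not needed. Let $M=\lceil\exp(nC_n+r\sqrt{nV_n})\rceil$.

\textbf{Achievability Scheme:} Draw $\bxi_1,\dots,\bxi_M$ independently from $\mathcal N(\mathbf 0,\Sigma)$. To send $m$, the transmitter sets $\bxi=\bxi_m$ and sends $X_1^*,\dots,X_\tau^*$. It can do so because feedback reveals the noise of earlier frames. It then computes a budget, a surplus and an index:
\begin{align*}
\mathcal B_n=n\Gamma+\sqrt n\,\psi(\hat G_n),\qquad
\sigma_n=\frac{\mathcal B_n-e_n-\sum_{t\le\tau}(X_t^*)^2}{\sqrt n},\qquad
j=\lfloor\sigma_n/\eta\rfloor-1.
\end{align*}
It sends the remaining coordinates of $\bX^{(j\eta)}$.

The transmitter aborts, sending zeros from then on, in any of three cases:
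\begin{itemize}
\item a symbol at a time $t\le\tau$ would raise the energy above $n\Gamma-\sqrt n\sup|\psi|$;
\item $|j|>L$;
\item a symbol at a time $t>\tau$ would raise the energy above $\mathcal B_n$.
\end{itemize}
The energy therefore never exceeds $\mathcal B_n$. The receiver uses Lemma \ref{thresh} with the densities $p^{(k\eta)}$, $|k|\le L$.

\textbf{Analysis:} The Gaussian quadratic form $\sum_{t\le\tau}(X_t^*)^2$ has mean $n\Gamma-e_n$ and variance at most $2\|HK_UH^T\|_2^2=O(n)$. Hence the first kind of abort has vanishing probability, and $\E[\sigma_n^2]=O(1)$. Choose $L$ so that $\PP(|j|>L)\le\eta$ for all large $n$.

Lemma \ref{rescale} holds simultaneously for the finitely many values $x=k\eta$, $|k|\le L$. Also $\sigma_n-2\eta<j\eta\le\sigma_n-\eta$. By (\ref{res1}), outside an event of probability $\eta+o(1)$, there is no abort and
\begin{align*}
\mathcal B_n-3\eta\sqrt n\le\|\bX^{(j\eta)}\|^2\le\mathcal B_n.
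\end{align*}
By (\ref{res2}) and Lemma \ref{thresh}, the error probability $P_e$ satisfies
\begin{align}
P_e\le\eta+\PP\Big(\frac{\cM^*}{\sqrt{nV_n}}+\frac{\lambda_n\psi(\hat G_n)}{\sqrt{V_n}}\le r+\kappa\eta\Big)+o(1),\label{Pe}
\end{align}
where $\kappa=1+3\sup_n\lambda_n/\sqrt{V_n}$ is finite by Corollary \ref{Vn}.

For part (a), take $\psi=0$ and $r<\Phi^{-1}(\epsilon)$. The code satisfies (\ref{max}). By (\ref{cltstar}), the right side of (\ref{Pe}) tends to $\eta+\Phi(r+\kappa\eta)$, which is below $\epsilon$ for small $\eta$.

For part (b), we append one symbol, ignored by the decoder, that brings the energy to exactly $\mathcal B_n$. If $V=0$, take $\psi=0$ as above. If $V>0$, let $v=C'(\Gamma)^2V/V(\Gamma)$ and $r<r'<\rho(\epsilon,v)$. Start from the pair $(g,b)$ of Lemma \ref{rholem}. Decrease $b$ slightly, which makes the variance smaller than $v$ by minimality, and then decrease $g$ slightly. The resulting function $\pi=\pi_{g,b}$ satisfies
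\begin{align*}
\E[\pi(G)]>r',\qquad \Var(\pi(G))<v,\qquad \Phi(g)<\epsilon.
\end{align*}
Set $\psi=\sqrt{V(\Gamma)}\,(r'-\pi)/C'(\Gamma)$. This function is bounded and has one discontinuity, and $\hat G_n\Rightarrow G$. Hence $\E[\psi(\hat G_n)]<0$ and $\Var(\psi(\hat G_n))<V$ for large $n$. So (\ref{mv}) holds at blocklength $n+1$.

By Lemmas \ref{stat} and \ref{late}, the random variable in (\ref{Pe}) equals $\hat G_n-\pi(\hat G_n)+r'+o_P(1)$. We have $\pi(x)\le x$ for $x\ge g$. If $\kappa\eta<r'-r$, it follows that $\limsup P_e\le\eta+\Phi(g)$, which is below $\epsilon$ for small $\eta$. Finally, Lemma \ref{stat} gives $\log M=(n+1)C(\Gamma)+r\sqrt{(n+1)V(\Gamma)}+o(\sqrt n)$.
\end{IEEEproof}

\section{Converse Result}\label{sec:conv}

\begin{lemma}\label{VH}
For a code of size $M$, let $\mathcal C$ be the event of correct decoding. For every $a\in\mathbb R$ and every Borel set $\mathcal A\subset\mathbb R^n$,
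\begin{align*}
\PP\big(\mathcal C,\ \imath\le\log M+a,\ \tY\in\mathcal A\big)\le e^a\,Q(\mathcal A).
\end{align*}
\end{lemma}
\begin{IEEEproof}
Condition on the common randomness, and let $\mathcal D_m$ be the disjoint decoding sets for $\tY$. Where $\imath\le\log M+a$, the density of $\tY$ given message $m$ is at most $Me^aQ$. The probability is thus at most $\frac1M\sum_mMe^aQ(\mathcal D_m\cap\mathcal A)$.
\end{IEEEproof}

\begin{remark}
For $\mathcal A=\mathbb R^n$, this is the Verd\'u--Han bound \cite{VH}. We also use it to show that correctly decoded outputs are typical for $Q$. Results of that kind for memoryless channels appear in \cite{PV}.
\end{remark}

\begin{theorem}\label{conv}
Fix $\epsilon\in(0,1)$ and $\Gamma>0$.

(a) For any noise covariances satisfying (\ref{eig}) and any frames,
\begin{align*}
\limsup_{n\to\infty}\frac{\log M^*(n,\epsilon,\Gamma)-nC_n(\Gamma)}{\sqrt{nV_n(\Gamma)}}\le\Phi^{-1}(\epsilon).
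\end{align*}

(b) For a regular channel and any $V\ge0$,
\begin{align*}
\limsup_{n\to\infty}\frac{\log M^*(n,\epsilon,\Gamma,V)-nC(\Gamma)}{\sqrt{nV(\Gamma)}}\le\rho\Big(\epsilon,\frac{C'(\Gamma)^2V}{V(\Gamma)}\Big).
\end{align*}
\end{theorem}

\begin{IEEEproof}[Proof of Theorem \ref{conv}]
Fix $r\in\mathbb R$. Suppose that, along a subsequence, there are codes satisfying (\ref{max}) or (\ref{mv}) with error probability at most $\epsilon$ and
\begin{align*}
\log M\ge nC_n+r\sqrt{nV_n}.
\end{align*}
It suffices to show that $r$ is at most the stated bound; in part (b), this reduction uses Lemma \ref{stat}.

Put $\Upsilon_n=(\|\bX\|^2-n\Gamma)/\sqrt n$. Under either constraint, $\E[\Upsilon_n]\le0$ and $\max(\Upsilon_n,0)=O_P(1)$. Lemma \ref{ident} gives $\cM=O_P(\sqrt{n\log n})$ and
\begin{align}
\imath-\log M\le\lambda_n\sqrt n\,\Upsilon_n+\cM-\tfrac12\bDe^T\Theta\bDe-r\sqrt{nV_n}.\label{upper}
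\end{align}

We first show that correct decoding essentially implies $\mathcal E_n$. Since $\Theta\succeq0$, (\ref{upper}) gives $\PP(\imath>\log M+n^{2/3})\to0$. By Lemma \ref{VH} and (\ref{chernoff}),
\begin{align*}
\PP(\mathcal C,\ \tY\notin\mathcal A_n)\le o(1)+2\exp(n^{2/3}-\kappa_0n^{3/4})\to0.
\end{align*}
Lemma \ref{VH} also gives $\PP(\mathcal C,\ \imath\le\log M-\log n)\le1/n$. So, outside an event of vanishing probability, $\mathcal C$ implies
\begin{align}
\tfrac12\bDe^T\Theta\bDe\le\lambda_n\sqrt n\,\Upsilon_n+\cM-r\sqrt{nV_n}+\log n.\label{need}
\end{align}
The positive part of the right side is $O_P(\sqrt{n\log n})$. Therefore $\PP(\mathcal C\setminus\mathcal E_n)\to0$.

The left side of (\ref{need}) is nonnegative, and on $\mathcal E_n$ we may replace $\cM/\sqrt{nV_n}$ by the variable $G_n$ of Lemma \ref{clt}. Hence, for every $\eta>0$,
\begin{align}
1-\epsilon\le\PP(\mathcal C)\le\PP\Big(G_n\ge r-\frac{\lambda_n\Upsilon_n}{\sqrt{V_n}}-\eta\Big)+o(1).\label{final}
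\end{align}

Under (\ref{max}) we have $\Upsilon_n\le0$, so (\ref{final}) gives $\Phi(r-\eta)\le\epsilon$. Letting $\eta\to0$ proves part (a).

Under (\ref{mv}), put $\Pi_n=r-\lambda_n(\Upsilon_n-\E\Upsilon_n)/\sqrt{V_n}$. Since $\E\Upsilon_n\le0$, (\ref{final}) implies
\begin{align*}
1-\epsilon\le\PP(G_n\ge\Pi_n-\eta)+o(1).
\end{align*}
We have $\E[\Pi_n]=r$ and $\Var(\Pi_n)\le\lambda_n^2V/V_n$, and the latter bound tends to $v=C'(\Gamma)^2V/V(\Gamma)$. Pass to a further subsequence along which $(G_n,\Pi_n)\Rightarrow(G,\Pi)$. Then $G$ is standard Gaussian. Uniform integrability gives $\E[\Pi]=r$, and Fatou's lemma gives $\Var(\Pi)\le v$. By the portmanteau theorem, $\PP(G\ge\Pi-\eta)\ge1-\epsilon$ for every $\eta>0$. Thus $\PP(\Pi>G)\le\epsilon$, and $r\le\rho(\epsilon,v)$ by (\ref{rho}).
\end{IEEEproof}

Theorems \ref{ach} and \ref{conv} together prove (\ref{main1}) and (\ref{main2}).

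\section{Future Directions}

Our results do not identify the third-order term, which is $\frac12\log n$ for white noise \cite{FT1}. They also exclude noise spectra with zeros. For nonstationary noise under (\ref{mv}), our proof of Lemma \ref{late} does not apply, and the answer may depend on how much of $\cM^*$ is revealed before the energy is spent. Finally, for white noise under (\ref{max}), the reliability function with feedback equals the sphere-packing exponent \cite{Pin,DP}. It would be interesting to know whether a version of Lemma \ref{ident} for tilted noise yields the reliability function for colored noise.

\appendices

\section{Proof of Lemma \ref{kkt}}\label{app:kkt}

In the variables $(F,K_U)$, the constraint $K_U\succeq FF^T$ is convex and $K_Y=I+F+F^T+K_U$ is affine. Hence $C_n$ is concave. The feasible set is compact and $\det K_Y\ge\det RR^T=1$, so a maximizer exists. The choice $F=0$, $\Sigma=(\Gamma/N_+)I$ and the bound $\tr K_Y=n+\tr K_U\le n+n\Gamma/N_-$ give
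\begin{align}
\tfrac12\log(1+\Gamma/N_+)\le C_n(\Gamma)\le\tfrac12\log(1+\Gamma/N_-).\label{Cbounds}
\end{align}

For now, let $\lambda_n$ be any supergradient of $C_n$ at $\Gamma$. Then $\lambda_n\le C_n(\Gamma)/\Gamma$, and $\lambda_n\ge(C_n(\Gamma_1)-C_n(\Gamma))/(\Gamma_1-\Gamma)$ for every $\Gamma_1>\Gamma$. Taking $\Gamma_1$ large and using (\ref{Cbounds}) bounds $\lambda_n$ away from zero and infinity. In particular, the power constraint is active, and the eigenvalues of $A$ are bounded away from zero and infinity.

The pair $(F,\Sigma)$ maximizes $\log\det K_Y-\tr(AK_U)$ over all strictly causal $F$ and all $\Sigma\succeq0$. The gradient in $\Sigma$ is $-\Theta$, and the gradient in $F$ is $2D$. This gives property 1.

Next,
\begin{align*}
T=JR-I+F^T(JR-AF)=JR-I+F^TD.
\end{align*}
The matrix $F^TD$ is strictly block upper triangular. Hence $\lo(T)=\lo(JR)$ and $\Lambda=\dg(JR)-I$. Since $J\Sigma=A\Sigma$,
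\begin{align*}
\tr\Lambda=\tr T=-\tr(J\Sigma)-\tr(AFF^T)=-\tr(AK_U)=-2\lambda_nn\Gamma.
\end{align*}
Thus $2\lambda_nn\Gamma=n-\tr(JR)$. The right side does not involve $\lambda_n$, so the supergradient is unique and $C_n$ is differentiable. From $RR^T\preceq K_Y$ we get $R^TJR\preceq I$, and hence $F^TAF\preceq-T$. This proves property 2.

Both $J$ and $\Theta$ lie between $0$ and $A$. Also $\|JR\|\le\|J\|^{1/2}\|J^{1/2}R\|\le\|J\|^{1/2}$, and (\ref{tri}) then bounds $\|\Lambda\|$. Since $\Sigma\preceq K_Y$, we have $\Sigma A\Sigma=\Sigma J\Sigma\preceq\Sigma$, so $\|\Sigma\|\le\|A^{-1}\|$. This proves property 3.

Finally,
\begin{align}
T=\lo(JR)+\lo(JR)^T+\Lambda.\label{Tsplit}
\end{align}
By (\ref{tri}), $\|T\|$ and $\|\Xi\|$ are $O(\log n)$. Deleting entries does not increase $\|\cdot\|_2$, so $\|T\|_2^2=O(n)$. Now $0\preceq F^TAF\preceq-T$ gives $\|F\|^2=O(\log n)$ and $\|FF^T\|_2^2=O(n)$. The bounds on $D=J-\Theta F$ and $K_U=FF^T+\Sigma$ follow.

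\section{Proof of Lemma \ref{clt}}\label{app:clt}

Put $q_n=\tr J-\|\Xi\|_2^2$. The proof of Corollary \ref{Vn} shows that $0\le q_n=O(n)$. On $\mathcal E_n$,
\begin{align*}
\|F^T\Theta\bDe\|^2\le\|F\|^2\,\|\Theta\|\,\bDe^T\Theta\bDe=O(n^{2/3}\log n).
\end{align*}
By (\ref{id2}) and the definition of $\mathcal A_n$, on $\mathcal E_n$ we therefore have
\begin{align*}
\|\bze\|^2+2\bze^T\Xi\bW+\|\Xi\bW\|^2=\|J\tY-F^T\Theta\bDe\|^2=\tr J+O(n^{7/8}).
\end{align*}
The term $\bze^T\Xi\bW$ has mean zero and variance $\E\|\Xi^T\bze\|^2=O(n\log^3n)$. The term $\|\Xi\bW\|^2$ has mean $\|\Xi\|_2^2$ and variance at most $2\|\Xi\|^2\|\Xi\|_2^2=O(n\log^2n)$. By Chebyshev's inequality,
\begin{align}
\PP\big(\mathcal E_n,\ \big|\|\bze\|^2-q_n\big|>n^{9/10}\big)\to0.\label{qv}
\end{align}

Rotate $\bW$ and $\bze$ within each frame so that $\Lambda$ becomes diagonal, with bounded entries $\ell_t$. This changes neither $\cM$ nor $\|\bze\|$. The vector $\bW$ remains standard Gaussian, and $\zeta_t$ is determined by $\mathcal F_0$ and $W_1,\dots,W_{t-1}$.

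We now make the total conditional variance deterministic. Put $\bar q=q_n+n^{9/10}$ and
\begin{align*}
\zeta_t'=\zeta_t\,\mathbf 1\Big\{\sum_{i\le t}\zeta_i^2\le\bar q\Big\}\quad(t\le n),\qquad
\zeta_{n+1}'=\Big(\bar q-\sum_{t\le n}\zeta_t'^2\Big)^{1/2}.
\end{align*}
Let $\ell_{n+1}=0$, let $W_{n+1}$ be a new independent standard Gaussian, and define
\begin{align*}
d_t=\zeta_t'W_t+\tfrac12\ell_t(W_t^2-1),\qquad G_n=\frac1{\sqrt{nV_n}}\sum_{t\le n+1}d_t.
\end{align*}
If $|\|\bze\|^2-q_n|\le n^{9/10}$, then $\sqrt{nV_n}\,G_n-\cM=\zeta_{n+1}'W_{n+1}$ and $\zeta_{n+1}'^2\le2n^{9/10}$. With (\ref{qv}), this proves the approximation in the lemma.

It remains to prove that $G_n\Rightarrow\mathcal N(0,1)$. The calculation is similar to the one used for white noise in \cite{FT1}. Fix $u\in\mathbb R$ and let $\theta=u/\sqrt{nV_n}$. The conditional expectation of $e^{i\theta d_t}$ given the past is
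\begin{align*}
\varphi_t&=(1-i\theta\ell_t)^{-1/2}\exp\Big(-\frac{i\theta\ell_t}2-\frac{\theta^2\zeta_t'^2}{2(1-i\theta\ell_t)}\Big)\\
&=\exp\Big(-\frac{\theta^2}2\Big(\zeta_t'^2+\frac{\ell_t^2}2\Big)+O\big(|\theta|^3(1+\zeta_t'^2)\big)\Big).
\end{align*}
We have $\sum_t\zeta_t'^2=\bar q$ surely. By (\ref{Vformula}), $\prod_t\varphi_t=e^{-u^2/2+o(1)}$ uniformly over all outcomes. Each $1/\varphi_t$ is bounded, so successive conditioning gives $\E[e^{iuG_n}/\prod_t\varphi_t]=1$. Hence $\E[e^{iuG_n}]\to e^{-u^2/2}$.

\section{Proof of Lemma \ref{stat}}\label{app:stat}

For an integrable function $g$ with Fourier coefficients $\hat g_k$, let $[g]_n$ be the $n\times n$ Toeplitz matrix $(\hat g_{i-j})$. Thus $K_n=[S_Z]_n$.

\emph{Step 1: the rate of convergence of $C_n$.} Let $K$ and $K'$ both satisfy (\ref{eig}), with Cholesky factors $H$ and $H'$. Let $H_s$ be the Cholesky factor of $K+s(K'-K)$. Differentiating in $s$ shows that $H_s^{-1}\dot H_s=\lo(B)+\frac12\dg(B)$, where $B=H_s^{-1}(K'-K)H_s^{-T}$. By (\ref{tri}), $\|H-H'\|_1=O(\log n)\|K-K'\|_1$.

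An optimal pair $(F,\Sigma)$ for $K$, used with noise $K'$, has the same $K_Y$. Its energy changes by at most $\|K_U\|\,\|H^TH-H'^TH'\|_1$. Using Lemma \ref{kkt} and exchanging the roles of $K$ and $K'$, we see that the two values of $nC_n$ differ by $O(\log^2n)\|K-K'\|_1$.

Apply this at length $2n$ to $K_{2n}$ and $K_n\oplus K_n$. The value of (\ref{CP}) for $K_n\oplus K_n$ is $C_n(\Gamma)$. Indeed, a direct sum of optimal inputs attains this value. In the other direction, the diagonal blocks of any $(F,K_U)$ define two linear Gaussian inputs of length $n$. The determinant of $K_Y$ is at most the product of the determinants of its diagonal blocks, and $C_n$ is concave.

By Jackson's theorem, $S_Z$ is uniformly within $O(k^{-\gamma})$ of a trigonometric polynomial $p$ of degree $k$. The off-diagonal $n\times n$ block of $[p]_{2n}$ has rank at most $k$. So the $(k+1)$th singular value of the off-diagonal block of $K_{2n}$ is $O(k^{-\gamma})$, and $\|K_{2n}-K_n\oplus K_n\|_1=O(n^{1-\gamma})$. Hence $|C_{2n}-C_n|=O(n^{-\gamma}\log^2n)$. Summing over $n,2n,4n,\dots$ gives
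\begin{align*}
n|C_n(\Gamma)-C(\Gamma)|=O(n^{1-\gamma}\log^2n)=o(\sqrt n).
\end{align*}

\emph{Step 2: matrix sequences.} Call a sequence of $n\times n$ matrices $B$ \emph{tame} if $\|B\|_p^p=O(n)$ for every $1\le p<\infty$. Write $B\approx B'$ if $\|B-B'\|_2^2=o(n)$. By H\"older's inequality, products of tame sequences are tame, and $\approx$ is compatible with products of tame sequences. It is also compatible with $\up$ and $\dg$. We use two published inequalities:
\begin{itemize}
\item Macaev's theorem \cite[Ch.~III]{GK}: for $1<p<\infty$, $\|\lo(B)\|_p\le\kappa_p\|B\|_p$, where $\kappa_p$ does not depend on $n$;
\item Avram's inequality \cite{Av}: $\|[g]_n\|_p\le n^{1/p}\|g\|_{L^p}$ for $1\le p\le\infty$.
\end{itemize}
By the first inequality and (\ref{Tsplit}), $T$ is tame. By Lemma \ref{kkt}, so are $F$ and $K_Y$. By the second, if $g_1$ and $g_2$ lie in every $L^p$ with $p<\infty$, their Toeplitz matrices are tame and $[g_1]_n[g_2]_n\approx[g_1g_2]_n$. For trigonometric polynomials the difference has bounded rank and norm, and the general case follows by approximation in $L^4$.

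Let $h$ be the outer function with $|h|^2=S_Z$ and $h(0)>0$. Since $[h]_n[h]_n^T\preceq K_n$, the matrix $H^{-1}[h]_n$ is a contraction. It is lower triangular with diagonal entries $h(0)/H_{tt}$. These tend to one by the Kolmogorov--Szeg\H{o} prediction formula. Therefore
\begin{align*}
\|H^{-1}[h]_n-I\|_2^2\le2\sum_t\big(1-h(0)/H_{tt}\big)=o(n).
\end{align*}
Thus $H\approx[h]_n$ and $H^TH\approx[S_Z]_n$. Approximating in $L^1$ by bounded functions, we obtain
\begin{align}
\frac1n\tr\big(H[g]_nH^T\big)\to\int S_Z\,g\qquad\text{for every integrable }g.\label{power}
\end{align}

\emph{Step 3: the spectral problem.} Given a feasible point of (\ref{kim}), put $\nu=S_0/S_Z$, $u=|f|^2+\nu$ and $s=|1+f|^2+\nu$. Since $[u]_n\succeq[f]_n[f]_n^T$, the pair $F'=[f]_n$, $K_U'=[u]_n$ defines a linear Gaussian input with $K_Y'=[s]_n$. Szeg\H{o}'s inequality gives $\log\det[s]_n\ge n\int\log s$. By (\ref{gap}) and (\ref{power}),
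\begin{align}
0\le\KL(Q'\|Q)+\tfrac12\|\Theta^{1/2}(F'-F)\|_2^2\le n\Big(C(\Gamma)-\frac12\int\log s\Big)+o(n).\label{gap2}
\end{align}
In particular, allowing square-summable filters does not increase the supremum in (\ref{kim}).

In the variables $(f,u)$, the feasible set is convex and the objective $\frac12\int\log(1+2\operatorname{Re}f+u)$ is concave. A maximizing sequence is bounded in $L^2\times L^1$. By the theorems of Mazur and Koml\'os, we may pass to convex combinations so that $f$ converges in $L^2$ and $(f,u)$ converges almost everywhere. The limit is feasible by Fatou's lemma. The positive parts of the logarithms are bounded in $L^2$, hence uniformly integrable, so the limit is a maximizer.

Now fix any maximizer and any supergradient $\lambda$ of the concave function $C$ at $\Gamma$. By (\ref{Cbounds}), $\lambda>0$, and so $\int S_X=\Gamma$. With $a=2\lambda S_Z$, the pair $(f,\nu)$ maximizes $\int(\log s-au)$. Pointwise optimization over $\nu$ gives
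\begin{align}
s\ge1/a,\qquad \nu/s=a\nu.\label{water}
\end{align}
Since $s$ is bounded below, we may perturb each $f_k$ and differentiate under the integral. This shows that $d=(1+f)/s-af$ has $\hat d_k=0$ for all $k\ge1$. By (\ref{water}),
\begin{align}
-2\lambda S_X=\frac{|1+f|^2}s-1-a|f|^2=\frac{1+f}s-1+\bar fd.\label{SX}
\end{align}
The function $\bar fd$ has only negative frequencies. Let $c_k$ be the Fourier coefficients of the bounded function $(1+f)/s$; they are real. By (\ref{SX}), the real function $-2\lambda S_X$ has coefficient $c_0-1$ at zero and $c_{|k|}$ at $k\ne0$. There are three consequences.
\begin{itemize}
\item We have $2\lambda\Gamma=1-c_0$, so the supergradient is unique. Thus $C$ is differentiable. Every limit point of $\lambda_n$ is a supergradient of $C$, so $\lambda_n\to C'(\Gamma)$.
\item By the M.~Riesz projection theorem, $S_X$ lies in every $L^p$ with $p<\infty$. Hence so do $f$ and $s$.
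\item By Parseval's identity,
\begin{align}
2\lambda^2\int S_X^2=\tfrac12(c_0-1)^2+\sum_{k\ge1}c_k^2.\label{parseval}
\end{align}
\end{itemize}

\emph{Step 4: the limit of $V_n$.} For the maximizer, both terms in the middle of (\ref{gap2}) are $o(n)$. The eigenvalues $x_i$ of the tame sequence $J^{1/2}[s]_nJ^{1/2}$ therefore satisfy $\sum_i(x_i-1-\log x_i)=o(n)$. For each $\eta>0$, all but $o(n)$ of them lie within $\eta$ of one. Tameness then gives $J^{1/2}[s]_nJ^{1/2}\approx I$. Multiplying on the left by $J^{1/2}$ and on the right by $K_Y^{1/2}[1/s]_n$ yields $J\approx[1/s]_n$.

We also have $\Theta(F'-F)\approx0$. The matrix $D^T(F'-F)$ is strictly causal, so (\ref{Jsplit}) gives
\begin{align*}
\up\big(J(F'-F)\big)=\up\big(F^T\Theta(F'-F)\big)\approx0.
\end{align*}
Hence $\Xi\approx\up(J(I+F'))\approx\up([(1+f)/s]_n)$, and $\Lambda=\dg(\Xi)-I\approx(c_0-1)I$. By (\ref{Vformula}),
\begin{align*}
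V_n\to\int\frac1s-\sum_{k\le0}c_k^2+\tfrac12(c_0-1)^2.
\end{align*}
By Parseval's identity and (\ref{water}),
\begin{align*}
\int\frac1s=\int\frac{|1+f|^2}{s^2}+\int\frac\nu{s^2}=\sum_kc_k^2+4\lambda^2\int S_0S_Z.
\end{align*}
Together with (\ref{parseval}), this shows that the limit is (\ref{spec}).

\section{Proof of Lemma \ref{rholem}}\label{app:rho}

Let $\Omega=b-\pi_{g,b}(G)=(b-G)^+\mathbf 1\{G\ge g\}$. Its variance is continuous in $b$, is zero at $b=g$, and tends to infinity with $b$. So a smallest $b$ with $\Var(\Omega)=v$ exists. Put $\mu=\E[\Omega]>0$. The choice $\Pi=\pi_{g,b}(G)$ is feasible in (\ref{rho}) and has mean $b-\mu$, which evaluates to the stated expression.

Let $\Pi$ be any feasible variable. The event $\{\Pi\le G\}$ has probability at least $\PP(G\ge g)$, and $(b-G)^+$ is nonincreasing in $G$. Hence
\begin{align}
(b-\E\Pi)^2+v\ge\E[(b-\Pi)^2]\ge\E\big[((b-G)^+)^2\,\mathbf 1\{\Pi\le G\}\big]\ge\E[\Omega^2]=\mu^2+v.\label{bath}
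\end{align}
So no feasible mean lies in $(b-\mu,b+\mu)$. Subtracting a positive constant from $\Pi$ preserves feasibility, and therefore $\E\Pi\le b-\mu$.

For a maximizer, (\ref{bath}) holds with equality throughout. The event $\{\Pi\le G<b\}$ then has positive probability, and $\Pi=G$ almost surely on it. Finally, as $b\downarrow g$, we have $\Var(\Omega)\sim\phi(g)(b-g)^3/3$ and $\mu=O((b-g)^2)$. This gives the asymptotic formula.

\section{Proof of Lemma \ref{rescale}}\label{app:res}

Let $P$ be the projection onto the coordinates after $\tau$, and let $\delta=x\sqrt n/(2e_n)$. Then $\delta=O(n^{-1/4})$ and $\delta^2e_n=O(n^{1/4})$. By Lemma \ref{kkt}, the Gaussian quadratic form $\|P\bX^*\|^2$ has mean $e_n$ and variance $O(e_n\log n)=o(n)$. Expanding $(1+\delta)^2\|P\bX^*\|^2$ gives (\ref{res1}).

The vector $\bg=H^{-1}P\bX^*$ is Gaussian and predictable. Its covariance has trace $O(e_n)$ and operator norm $O(\log n)$. For the input $\bX^{(x)}$, we have $\bDe=\bxi+\delta\bg$. Since $\Theta\bxi=\mathbf 0$,
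\begin{align*}
\cM-\cM^*=\delta(D^T\bg)^T\bW,\qquad \bDe^T\Theta\bDe=\delta^2\bg^T\Theta\bg.
\end{align*}
The first quantity has mean zero and variance $O(n^{1/4}\log n)$. The second is nonnegative with mean $O(n^{1/4})$. By (\ref{id1}), (\ref{res2}) holds with $Q$ in place of $Q^{(x)}$.

It remains to bound $\log(Q^{(x)}/Q)$ at $\tY^{(x)}=\tY^*+\delta\bg$. Let $K_g$ be the covariance of $J^{1/2}\bg$, and let $B$ be its cross-covariance with the standard Gaussian vector $J^{1/2}\tY^*$. Then $BB^T\preceq K_g$. The covariance of $J^{1/2}\tY^{(x)}$ is $I+\delta(B+B^T)+\delta^2K_g$. Its eigenvalues $1+\mu_i$ therefore satisfy $\max_i|\mu_i|\to0$ and $\sum_i\mu_i^2=O(n^{1/4})$. The log ratio is distributed as
\begin{align*}
\frac12\sum_i\big(\mu_i\chi_i-\log(1+\mu_i)\big),
\end{align*}
where the $\chi_i$ are independent squares of standard Gaussians. Its mean and variance are $O(n^{1/4})$, which completes the proof.

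\section{Proof of Lemma \ref{late}}\label{app:late}

By (\ref{Jsplit}) and $\Theta\bxi=\mathbf 0$, we have $\bze^*=\lo(JR)\bW+J\bxi$. By Lemma \ref{kkt}, $\E[(\zeta_t^*)^2]\le\|JR\|^2+\|J\Sigma J\|=O(1)$. The increments of $\cM^*$ after $\tau$ thus have total variance $O(n-\tau)$. It suffices to show that $n-\tau=o(n)$.

Apply (\ref{gap}) to the zero input. Since $\tr J\ge n(\det J)^{1/n}=ne^{-2C_n}$,
\begin{align}
C_n-\lambda_n\Gamma\ge\frac1n\KL\big(\mathcal N(\mathbf 0,I)\,\|\,Q\big)\ge\tfrac12\big(e^{-2C_n}-1+2C_n\big)\ge\kappa_1\label{strict}
\end{align}
for all $n$, where $\kappa_1>0$ by (\ref{Cbounds}).

Let $\mathsf h$ denote differential entropy. Split $\bY^*$ and $\bZ$ into their first $\tau$ coordinates $\bY_1,\bZ_1$ and their remaining coordinates $\bY_2,\bZ_2$. By stationarity, $k$ consecutive noise samples have entropy $k\bar{\mathsf h}+o(k)$ for a finite constant $\bar{\mathsf h}$. Hence
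\begin{align*}
nC_n=\mathsf h(\bY^*)-\mathsf h(\bZ)\le\big[\mathsf h(\bY_1)-\mathsf h(\bZ_1)\big]+\big[\mathsf h(\bY_2)-\mathsf h(\bZ_2)\big]+o(n).
\end{align*}
The first $\tau$ inputs form a linear Gaussian input of length $\tau$ with expected energy at most $n\Gamma$. By concavity and (\ref{strict}), the first bracket is at most
\begin{align*}
\tau C_\tau(n\Gamma/\tau)\le\tau C_\tau(\Gamma)+(n-\tau)\lambda_\tau\Gamma\le nC_\tau(\Gamma)-\kappa_1(n-\tau).
\end{align*}
Bounding $\mathsf h(\bY_2)$ by its cross-entropy with the law of $\bZ_2$, the second bracket is at most
\begin{align*}
\tfrac12\E\big[\bY_2^TK_{n-\tau}^{-1}\bY_2-\bZ_2^TK_{n-\tau}^{-1}\bZ_2\big]=O(\sqrt{ne_n})=o(n).
\end{align*}
Each input symbol has expected energy $O(\log n)$, so $\tau\to\infty$. Both $C_\tau(\Gamma)$ and $C_n(\Gamma)$ therefore tend to $C(\Gamma)$. It follows that $\kappa_1(n-\tau)=o(n)$.

\begin{thebibliography}{99}
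\bibitem{CP} T. M. Cover and S. Pombra, ``Gaussian feedback capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 35, no. 1, 1989.
\bibitem{Kim} Y.-H. Kim, ``Feedback capacity of stationary Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 1, 2010.
\bibitem{SKH} O. Sabag, V. Kostina, and B. Hassibi, ``Feedback capacity of MIMO Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 69, no. 10, 2023.
\bibitem{FS} D. Fay and O. Sabag, ``Feedback capacity of stationary Gaussian channels: An optimal Schalkwijk--Kailath scheme,'' arXiv:2609.12069, 2026.
\bibitem{TFT} L. V. Truong, S. L. Fong, and V. Y. F. Tan, ``On Gaussian channels with feedback under expected power constraints and with non-vanishing error probabilities,'' arXiv:1512.05088, 2015.
\bibitem{MW1} A. Mahmood and A. B. Wagner, ``Channel coding with mean and variance cost constraints,'' \emph{IEEE Trans. Inf. Theory}, vol. 71, no. 3, 2025.
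\bibitem{Hay} M. Hayashi, ``Information spectrum approach to second-order coding rate in channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, no. 11, 2009.
\bibitem{PPV} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 5, 2010.
\bibitem{PPVG} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Dispersion of Gaussian channels,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2009.
\bibitem{FT1} S. L. Fong and V. Y. F. Tan, ``Asymptotic expansions for Gaussian channels with feedback under a peak power constraint,'' arXiv:1410.2390, 2014.
\bibitem{FT2} S. L. Fong and V. Y. F. Tan, ``A tight upper bound on the second-order coding rate of the parallel Gaussian channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, no. 10, 2017.
\bibitem{MW} A. Mahmood and A. B. Wagner, ``Channel coding for Gaussian channels with mean and variance constraints,'' arXiv:2501.10953, 2025.
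\bibitem{MW2} A. Mahmood and A. B. Wagner, ``Improved channel coding performance through cost variability,'' arXiv preprint, 2024.
\bibitem{WSA} A. B. Wagner, N. V. Shende, and Y. Altu\u{g}, ``A new method for employing feedback to improve coding performance,'' \emph{IEEE Trans. Inf. Theory}, vol. 66, no. 11, 2020.
\bibitem{VBW} L. Vandenberghe, S. Boyd, and S.-P. Wu, ``Determinant maximization with linear matrix inequality constraints,'' \emph{SIAM J. Matrix Anal. Appl.}, vol. 19, no. 2, 1998.
\bibitem{KV} V. Kostina and S. Verd\'u, ``Channels with cost constraints: Strong converse and dispersion,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, no. 5, 2015.
\bibitem{Sha} C. E. Shannon, ``Certain results in coding theory for noisy channels,'' \emph{Inf. Control}, vol. 1, no. 1, 1957.
\bibitem{VH} S. Verd\'u and T. S. Han, ``A general formula for channel capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 40, no. 4, 1994.
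\bibitem{PV} Y. Polyanskiy and S. Verd\'u, ``Empirical distribution of good channel codes with nonvanishing error probability,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 1, 2014.
\bibitem{Pin} M. S. Pinsker, ``The probability of error in block transmission in a memoryless Gaussian channel with feedback,'' \emph{Probl. Inf. Transm.}, vol. 4, no. 4, 1968.
\bibitem{DP} A. G. D'yachkov and M. S. Pinsker, ``Optimum linear transmission through a memoryless Gaussian channel with full feedback,'' \emph{Probl. Inf. Transm.}, vol. 7, no. 2, 1971.
\bibitem{GK} I. C. Gohberg and M. G. Krein, \emph{Theory and Applications of Volterra Operators in Hilbert Space}. American Mathematical Society, 1970.
\bibitem{Av} F. Avram, ``On bilinear forms in Gaussian random variables and Toeplitz matrices,'' \emph{Probab. Theory Related Fields}, vol. 79, no. 1, 1988.
\end{thebibliography}

\end{document}
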